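# On the Inapproximability of Local and Global Covering Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The global $\mathcal G$-covering number of a graph $H$ is the least number of subgraphs from a class $\mathcal G$ that cover the edges of $H$. The local version only counts the subgraphs meeting at a single vertex. We show that both numbers are NP-hard to approximate within any constant factor for *every* hereditary class $\mathcal G$ that contains all bipartite graphs but not all graphs. More precisely, for every $\varepsilon>0$ and all large $k$, it is NP-hard to distinguish graphs that are a union of at most $k^\varepsilon$ bipartite graphs from graphs of local $\mathcal G$-covering number greater than $k$. We derive this from a gap version of the Ramsey arrowing problem. In particular, for all large $k$, given a graph whose edges can be $k$-colored without a monochromatic triangle, it is NP-hard to find such a coloring with $k^{100}$ colors. Our reduction starts from the recently proved 2-to-1 games theorem with perfect completeness.

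## 1 Introduction

A *$\mathcal G$-cover* of a graph $H$, the *host*, is a collection of subgraphs from a class $\mathcal G$, the *guests*, that together contain all edges of $H$. Following Knauer and Ueckerdt [17], we measure such covers in two ways. The *global covering number* $\mathrm c_{\mathrm g}^{\mathcal G}(H)$ is the least number of guests in a cover. The *local covering number* $\mathrm c_\ell^{\mathcal G}(H)$ is the least $k$ for which some cover has at most $k$ guests at each vertex. Arboricity and thickness are global covering numbers. So is the least number of colors in an edge-coloring without monochromatic triangles.

For which guest classes can these numbers be computed? For forests, polynomial time suffices [8, 17]. For most other classes that have been studied the problem is NP-hard. Goetze and Schwebler [10] give an overview, and they add the local problems for complete bipartite graphs and for the class $\mathcal B$ of all bipartite graphs. These proofs rely on gadgets adapted to the guests, and they concern the exact value of the covering number.

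Our aim is a single proof that applies to every hereditary class containing $\mathcal B$, treats both settings at once, and also rules out approximation.

### 1.1 Contribution

**Covering numbers are hard to approximate.** A class is *hereditary* if it is closed under taking induced subgraphs.

**Theorem 1.1.** *Let $\mathcal G$ be a hereditary class that contains all bipartite graphs but not all graphs. For every $\varepsilon>0$ and every sufficiently large integer $k$, it is NP-hard to distinguish graphs $H$ with $\mathrm c_{\mathrm g}^{\mathcal B}(H)\le k^\varepsilon$ from graphs $H$ with $\mathrm c_\ell^{\mathcal G}(H)>k$.*

As $\mathrm c_\ell^{\mathcal G}\le \mathrm c_{\mathrm g}^{\mathcal G}\le \mathrm c_{\mathrm g}^{\mathcal B}$, the gap applies to both $\mathcal G$-covering numbers.

**Corollary 1.2.** *Let $\mathcal G$ be as in Theorem 1.1, and let $\mathrm c$ be either $\mathrm c_{\mathrm g}^{\mathcal G}$ or $\mathrm c_\ell^{\mathcal G}$.*

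1. *Deciding whether $\mathrm c(H)\le k$ is NP-hard for every sufficiently large fixed $k$.*
2. *Unless $\mathrm P=\mathrm{NP}$, there is no constant $a\ge1$ for which a number between $\mathrm c(H)$ and $a\cdot \mathrm c(H)^a$ can be computed in polynomial time.*

This covers triangle-free graphs, $K_r$-free graphs for $r\geq 3$, perfect graphs and comparability graphs. It also covers every class defined by a nonempty family, finite or infinite, of forbidden non-bipartite subgraphs or induced subgraphs. The class need not be closed under any gluing operation, and it need not be decidable.

**A gap version of the arrowing problem.** All we know about $\mathcal G$ is that some graph $F$ is not an induced subgraph of any guest. We therefore need hosts that either have small chromatic number or are Ramsey for $F$. We write $H\Rightarrow(F)_C$ if every $C$-coloring of the edges of $H$ has a monochromatic induced copy of $F$, in a slightly stronger ordered sense defined in Section 2.

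**Theorem 1.3.** *Let $F$ be an ordered graph with at least one edge. For every $\varepsilon>0$ and every sufficiently large integer $C$, it is NP-hard to distinguish graphs $H$ with $\chi(H)\le 2^{C^\varepsilon}$ from graphs $H$ with $H\Rightarrow(F)_C$. This holds even if $\omega(H)\le\omega(F)$.*

**Corollary 1.4.** *Let $F$ be a non-bipartite graph and let $a\in\mathbb N$. For all large $k$, it is NP-hard to distinguish graphs that have a $k$-edge-coloring without a monochromatic copy of $F$ from graphs that have no such $k^a$-edge-coloring.*

For $F=K_3$ this is an approximation version of the Monochromatic Triangle problem [9], and it remains hard for $K_4$-free hosts.

**Proof idea.** We start with a graph $G$ that either is 4-colorable or has many edges inside every large vertex set. A vertex of the host is a tuple of vertices of $G$, and each position of the tuple carries a vector from $\mathbb F_5^m$. Two tuples are adjacent if they are adjacent in $G$ at a position whose vector is not spanned by the vectors of the other positions where they differ.

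If $G$ is 4-colorable, a linear combination of the colors gives a proper coloring with $5^m$ colors. Otherwise we reduce an arbitrary edge-coloring to a coloring of finitely many *patterns*, independent of $G$. We then show that $m\le C^\varepsilon$ dimensions suffice to force a monochromatic clique of patterns.

### 1.2 Related Work

**Covering problems in the literature.** Lee, Liu and Tsai [18] prove a general NP-hardness theorem at the sparse end. It treats global covers by $k\ge3$ guests from proper decidable classes that contain a triangle and are closed under topological minors and 1-sums. Farrugia [6] gives a general hardness theorem for partitions of the *vertex* set. The hypothesis of containing all bipartite graphs also appears in the hardness theorem of Alon, Shapira and Sudakov [1] for edge deletion.

**Edge-colorings with forbidden patterns in the literature.** Deciding whether two colors suffice to avoid a monochromatic $F$ is NP-complete if $F$ is a triangle or 3-connected [4, 9]. Recent dichotomy theorems treat forbidden colored cliques and certain families of colored odd cycles [2, 3]. These results concern a fixed number of colors. We are not aware of an earlier inapproximability result for all constant factors, even for triangle-free guests.

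**Approximate graph coloring.** Harary, Hsu and Miller [15] show that $\mathrm c_{\mathrm g}^{\mathcal B}(H)=\lceil\log_2\chi(H)\rceil$. So hardness of approximate coloring (see [23]) transfers to bipartite guests. Dinur, Mossel and Regev [5] and Guruswami and Sandeep [13] derive such hardness for any constant number of colors from Khot's $d$-to-1 conjecture [16]. This conjecture was proved in 2026, by Fei, Minzer and Wang [7] for $d=4$ and by OpenAI [20] for $d=2$. Both are recent preprints, and our hardness results depend on this theorem.

For guests of bounded fractional chromatic number, Theorem 1.1 already follows from existing work. If $\chi_f\le r$ on $\mathcal G$, then $\mathrm c_\ell^{\mathcal G}(H)\ge\log_r\chi_f(H)$ [10, Theorem 3.1]; see [12] for the global case. Moreover, it is NP-hard to distinguish 3-colorable graphs from graphs of small independence ratio [21]. Together these facts show that deciding $\mathrm c_\ell^{\mathcal B}(H)\le k$ is NP-hard for all $k\ge2$, as asked in [10, Question 6.2]. No such argument is available for triangle-free guests, since a single guest may have arbitrarily large fractional chromatic number.

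## 2 Preliminaries

Let $[n]=\{1,\dots,n\}$ and $\mathbb S=\{-1,0,1\}$. We apply $\operatorname{sgn}$ to vectors coordinatewise, and $\operatorname{supp}\tau$ is the set of coordinates where $\tau$ is nonzero. It is *NP-hard to distinguish* two kinds of graphs if a polynomial-time reduction maps satisfiable 3-CNF formulas to the first kind and unsatisfiable ones to the second.

**Arrowing.** An *arc* of a graph is an ordered pair of adjacent vertices. Let $F$ be a graph on the ordered vertex set $[t]$. We write $H\Rightarrow(F)_C$ if for every $C$-coloring of the arcs of $H$ there are distinct vertices $z_1,\dots,z_t$ such that

- $z_iz_j\in E(H)$ if and only if $ij\in E(F)$, and
- all arcs $(z_i,z_j)$ with $i<j$ have the same color.

The *product* $H\times\Gamma$ has vertex set $V(H)\times V(\Gamma)$, and two pairs are adjacent if they are adjacent in both coordinates. It maps homomorphically to each factor.

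**Two Ramsey theorems.**

**Theorem 2.1** (Nešetřil, Rödl [19]). *For every ordered graph $F$ with an edge and every $K$, there is an ordered graph $\Gamma$ with $\omega(\Gamma)=\omega(F)$ such that every $K$-coloring of $E(\Gamma)$ has a monochromatic, order-preserving, induced copy of $F$.*

**Theorem 2.2** (Product Ramsey theorem, see [11, Section 5.1]). *For every finite set $P$ and all $K,t$ there is an $N$ with the following property. For every $K$-coloring of $[N]^P\times[N]^P$ there are $t$-element sets $I_p\subseteq[N]$, $p\in P$, such that for $a,b\in\prod_p I_p$ the color of $(a,b)$ depends only on $\operatorname{sgn}(b-a)$.*

A pair $(a,b)$ with a given sign vector amounts to a choice of one or two elements in each coordinate. So this form follows by applying the usual statement once for each sign vector.

**2-to-1 games.** A *2-to-1 game* is a bipartite multigraph with a map $\rho_e\colon[2n]\to[n]$ for each edge $e$, under which every element has exactly two preimages. A labeling assigns elements of $[2n]$ to the left vertices and elements of $[n]$ to the right vertices. It *satisfies* $e$ if $\rho_e$ maps the left label to the right label. The *value* of the game is the largest fraction of edges satisfied by a labeling.

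**Theorem 2.3** ([20, Theorem 1.1]). *For every $\eta>0$ there are an $n$ and a polynomial-time reduction from 3-SAT to 2-to-1 games with label sets $[2n]$ and $[n]$ such that satisfiable formulas yield value $1$ and unsatisfiable formulas yield value at most $\eta$.*

**Influences.** Let $\Omega$ be a finite set with the uniform measure. Expand $f\colon\Omega^n\to[0,1]$ in the product basis obtained from an orthonormal basis on $\Omega$ that contains the constant function. Let $I_i^{\le D}(f)$ be the sum of the squared coefficients of those basis functions that depend on coordinate $i$ and on at most $D$ coordinates in total. Then $\sum_i I_i^{\le D}(f)\le D$. If two coordinates $i,i'$ are merged into one, and the others are merged in pairs as well, the new coordinate has $I^{\le D}$ at most $I_i^{\le2D}(f)+I_{i'}^{\le 2D}(f)$ [5, Claim 2.7].

**Theorem 2.4** (Dinur, Mossel, Regev [5, Theorem 3.1]). *Let $\nu$ be a symmetric distribution on $\Omega\times\Omega$ with uniform marginals, whose support is a connected non-bipartite graph. For every $\beta>0$ there are $\gamma_0,\zeta\in(0,1)$ and $D\in\mathbb N$ such that the following holds for all $n$. If $f,f'\colon\Omega^n\to[0,1]$ have means at least $\beta$ and $\min\{I_i^{\le D}(f),I_i^{\le D}(f')\}<\zeta$ for all $i$, then $\mathbb E_{(x,x')\sim\nu^{\otimes n}}f(x)f'(x')\ge\gamma_0$.*

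The condition on the support says that the associated Markov operator has spectral radius below $1$. The lower bound in [5] is a Gaussian probability, which is positive and increasing in both means, minus an arbitrarily small error.

## 3 From Ramsey graphs to covering numbers

Before proving Theorem 1.3, we derive the other results from it. Replacing a guest by its index at each endpoint is a familiar way to handle local colorings; compare [12, 14].

*Proof of Theorem 1.1.* Choose a graph $F_0\notin\mathcal G$ with vertex set $\{2,\dots,t\}$. Obtain $F$ by adding a vertex $1$ adjacent to all others. Apply Theorem 1.3 to $F$ with $C=k^2$ and $\varepsilon/3$.

In the first case, $\mathrm c_{\mathrm g}^{\mathcal B}(H)\le\lceil k^{2\varepsilon/3}\rceil\le k^\varepsilon$ for large $k$.

In the second case, suppose $H$ has a $\mathcal G$-cover with at most $k$ guests at each vertex. Enumerate the guests containing a vertex $z$ as $G_1(z),G_2(z),\dots$. For each arc $(z,z')$, choose a guest covering it, say $G_r(z)=G_{r'}(z')$, and color the arc with $(r,r')\in[k]^2$.

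We obtain an induced copy $z_1,\dots,z_t$ of $F$ in some color $(r,r')$. The edges at $z_1$ show that $G_{r'}(z_j)=G_r(z_1)$ for all $j\ge2$. Every edge $z_iz_j$ with $i<j$ lies in $G_{r'}(z_j)$. So the single guest $G_r(z_1)$ contains the whole copy. As this guest is a subgraph of $H$, the copy is induced in it. Hence $F_0\in\mathcal G$, a contradiction. ∎

Corollary 1.2 follows by taking $\varepsilon=1$ for the first part and $\varepsilon=1/(2a)$ for the second.

For Corollary 1.4, apply Theorem 1.3 with $C=k^a$ and $\varepsilon=1/a$. A graph with $\chi(H)\le2^k$ is a union of $k$ bipartite graphs, none of which contains $F$.

## 4 Complexity of the gap arrowing problem

### 4.1 Robust graphs

A graph $G$ is *$(\delta,\gamma)$-robust* if there is a symmetric probability distribution $\pi$ on its arcs, with marginal $\mu$, such that $\mu(X)\ge\delta$ implies $\pi(X\times X)\ge\gamma$ for all $X\subseteq V(G)$.

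The next lemma is the reduction of Dinur, Mossel and Regev. They state it for independent sets and remark that it extends to almost independent sets [5, Section 1]. We include a proof of the form we need.

**Lemma 4.1.** *For every $\delta\in(0,1)$ there is a $\gamma(\delta)\in(0,1)$ such that it is NP-hard to distinguish 4-colorable graphs from $(\delta,\gamma(\delta))$-robust graphs.*

*Proof.* Define a distribution $\nu$ on $[4]^2\times[4]^2$ as follows. Choose a uniformly random 2-element set $S\subseteq[4]$. Choose $x\in S^2$, giving probability $1/8$ to each constant pair and $3/8$ to each other pair. Independently choose $x'\in([4]\setminus S)^2$ in the same way.

This distribution is symmetric and has uniform marginals. Its support consists of all $(x,x')$ without a common entry. The constant pairs form a $K_4$ in the support, and every pair is adjacent to one of them. So Theorem 2.4 applies with $\beta=\delta/2$ and gives $\gamma_0,\zeta,D$. Put $\Lambda=4D/\zeta$, and take a game from Theorem 2.3 with $\eta=\delta^2/(8\Lambda^2)$.

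*Construction.* The vertices of $G$ are the pairs $(u,x)$, where $u$ is a left vertex and $x\in[4]^{2n}$. For an edge $e$ of the game, let $x^e\in([4]^2)^n$ be obtained by grouping the entries of $x$ along the fibers of $\rho_e$.

Choose a uniformly random edge $e=uv$, and then a uniformly random edge $e'=u'v$ at the same right vertex. Choose $x,x'$ with $(x^e,x'^{e'})\sim\nu^{\otimes n}$. Let $\pi$ be the distribution of $((u,x),(u',x'))$, and let its support be the set of arcs of $G$.

*Correctness.* If a labeling $L$ satisfies all edges, then $(u,x)\mapsto x_{L(u)}$ is a proper 4-coloring. In particular, $G$ can have a loop only if the formula is unsatisfiable. In that case we output $K_{\lceil2/\delta\rceil}$ instead, which is $(\delta,\delta^2/2)$-robust.

Suppose the value is at most $\eta$ and $\mu(X)\ge\delta$. Let $f_u$ be the indicator of $\{x:(u,x)\in X\}$. It has mean at least $\delta/2$ with probability at least $\delta/2$. Given $v$, the edges $e$ and $e'$ are independent and identically distributed. So both $f_u$ and $f_{u'}$ have mean at least $\delta/2$ with probability at least $\delta^2/4$.

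The list $L_u=\{i:I_i^{\le2D}(f_u)\ge\zeta/2\}$ has at most $\Lambda$ elements. Say that $e,e'$ *collide* if $\rho_e(L_u)\cap\rho_{e'}(L_{u'})\ne\emptyset$. Label each $u$ by a random element of $L_u$. Independently, label each $v$ by the image under $\rho_{e'}$ of a random element of $L_{u'}$, for a random edge $e'=u'v$. Use arbitrary labels where a list is empty. The expected fraction of satisfied edges is at least $\Pr[\text{collision}]/\Lambda^2$. Hence $\Pr[\text{collision}]\le\delta^2/8$.

Thus, with probability at least $\delta^2/8$, both means are large and there is no collision. Then the grouped functions satisfy the hypotheses of Theorem 2.4. We obtain $\pi(X\times X)\ge\gamma_0\delta^2/8=:\gamma(\delta)$. ∎

Below we only use that the number of colors does not depend on $\delta$. One could equally start from the 4-to-1 theorem [7], using the Markov operator of [13] and a larger field.

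### 4.2 Linear powers

Let $m,\Theta\in\mathbb N$ and $\mathbb V=\mathbb F_5^m$. The elements of $P=[\Theta]\times\mathbb V$ are called *positions*. A position $p=(\theta,h)$ has *time* $\theta$ and *vector* $h(p)=h$. Fix a linear order on $P$ in which earlier times come first.

**Definition 4.2.** The *linear power* $G^*$ of a graph $G$ has as vertices all maps $x\colon P\to V(G)$. Two maps $x,y$ are adjacent if there is a position $p$ with $x(p)y(p)\in E(G)$ and
$$h(p)\notin\operatorname{span}\{h(p'):p'\ne p,\ x(p')\ne y(p')\}.$$

**Lemma 4.3.** *If $\chi(G)\le5$, then $\chi(G^*)\le5^m$.*

*Proof.* Take a proper coloring $c\colon V(G)\to\mathbb F_5$, and color $x$ with $\sum_p c(x(p))\,h(p)\in\mathbb V$. Let $x,y$ be adjacent, as witnessed by $p$. Their colors differ by a nonzero multiple of $h(p)$ plus a vector from a subspace that does not contain $h(p)$. This difference is nonzero. ∎

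### 4.3 Cloning vertices

Let $N\in\mathbb N$, and call the elements of $P\times[N]$ *slots*. In this subsection, $G$ is a disjoint union of graphs $G_\sigma$, one for each slot $\sigma$. A *frame* is a choice of an arc $(v_\sigma^-,v_\sigma^+)$ of $G_\sigma$ for every slot.

Given a frame and $a\in[N]^P$, let $x[a]$ be the vertex of $G^*$ whose entry at each position $p$ is $v^+_{(p,a(p))}$. Let $x[a,p]$ be the same vertex, except that its entry at $p$ is $v^-_{(p,a(p))}$.

A *pattern* is a pair $(p,\tau)\in P\times\mathbb S^P$ with
$$h(p)\notin\operatorname{span}\{h(p'):\tau(p')\neq0\}.$$
A triple $(p,a,b)$ is *admissible* if $(p,\operatorname{sgn}(b-a))$ is a pattern. In that case $a(p)=b(p)$, and $x[a,p]$ is adjacent to $x[b]$. It is also adjacent to $x[b,p']$ whenever $a(p')\ne b(p')$.

The next lemma makes $v^-_\sigma$ a clone of $v^+_\sigma$, as seen from earlier positions. The idea is that of the insensitivity step in Shelah's proof of the Hales–Jewett theorem [22]. Robustness takes the place of the pigeonhole principle, so that no constant depends on the size of $G$.

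**Lemma 4.4.** *For all $m,\Theta,N,K$ there are numbers $\delta_\sigma\in(0,1)$ with the following property. If every $G_\sigma$ is $(\delta_\sigma,\gamma(\delta_\sigma))$-robust, then for every $K$-coloring $g$ of the arcs of $G^*$ there is a frame such that*
$$g\big(x[a,p],\,x[b,p']\big)=g\big(x[a,p],\,x[b]\big)\tag{$\star$}$$
*for all admissible $(p,a,b)$ and all $p'>p$ with $a(p')\ne b(p')$.*

*Proof.* Enumerate the slots as $\sigma_1,\dots,\sigma_J$ so that their positions are nondecreasing. Let $Q=K^{|P|N^{2|P|}}$, and define
$$\beta_0=1,\qquad \delta_{\sigma_j}=\frac{\beta_{j-1}}{2Q},\qquad \beta_j=\delta_{\sigma_j}\,\gamma(\delta_{\sigma_j}).$$

Choose the arcs of the frame independently, from the distributions witnessing robustness. Let $E_j$ be the event that $(\star)$ holds whenever the slot $(p',b(p'))$ is among the first $j$ slots. Since $p<p'$ in $(\star)$, the event $E_j$ does not depend on $v^-_\sigma$ for any slot $\sigma$ after the first $j$. We show by induction that $\Pr[E_j]\ge\beta_j$. This is trivial for $j=0$, and the case $j=J$ proves the lemma.

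Write $\sigma=\sigma_j=(p',i)$ and $\delta=\delta_\sigma$. The *table* of a frame lists the colors $g(x[a,p],x[b])$ for all admissible $(p,a,b)$ with $p<p'$. There are at most $Q$ tables. So for some table $T$, the event
$$E=\{E_{j-1}\text{ holds and the table is }T\}$$
has probability at least $2\delta$. This event does not depend on $v_\sigma^-$.

Condition on the arcs in all slots other than $\sigma$. Let $X$ be the set of all $v\in V(G_\sigma)$ for which setting $v^+_\sigma=v$ makes $E$ true. Then $\mathbb E\,\mu(X)\ge2\delta$, and hence $\Pr[\mu(X)\ge\delta]\ge\delta$. By robustness, $v_\sigma^-$ and $v_\sigma^+$ both lie in $X$ with probability at least $\delta\gamma(\delta)=\beta_j$.

Suppose this happens. Then $E_{j-1}$ holds, since $v_\sigma^+\in X$. In each remaining instance of $(\star)$ required by $E_j$, we have $b(p')=i\ne a(p')$. Substituting $v^-_\sigma$ for $v^+_\sigma$ therefore leaves $x[a,p]$ unchanged and turns $x[b]$ into $x[b,p']$. Both vertices lie in $X$, so both sides of $(\star)$ equal the entry of $T$ at $(p,a,b)$. Thus $E_j$ holds. ∎

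### 4.4 The reduction

The last ingredient is a finite Ramsey theorem, which we prove in Section 5. Its point is the small dimension.

**Proposition 4.5.** *For all $t\ge3$ and $\varepsilon>0$ and every sufficiently large $C$, there is an $m\le C^\varepsilon$ such that the following holds for $\mathbb V=\mathbb F_5^m$. For every map $\psi\colon\mathbb V\times\mathbb S^{\mathbb V}\to[C]$ there are $h_1,\dots,h_{t-1}\in\mathbb V$ and $a_1,\dots,a_t\in\mathbb R^{\mathbb V}$ such that the vectors $\tau_{ij}=\operatorname{sgn}(a_j-a_i)$ satisfy*

- **(P1)** $h_i\notin\operatorname{span}(\operatorname{supp}\tau_{ij})$ *for all* $i<j\le t$,
- **(P2)** $\tau_{ij}(h_j)\ne0$ *for all* $i<j<t$,
- **(P3)** $\psi(h_i,\tau_{ij})$ *is the same for all* $i<j\le t$.

*Proof of Theorem 1.3.* By adding isolated vertices, we may assume that $F$ has vertex set $[t]$ with $t\ge3$.

*Construction.* We fix constants in the following order.

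1. Take $m\le C^{\varepsilon/2}$ from Proposition 4.5. For large $C$ we have $5^m\le2^{C^\varepsilon}$.
2. Put $\Theta=t\cdot C^{|\mathbb V|3^{|\mathbb V|}}$. This determines $P$.
3. Take $\Gamma$ from Theorem 2.1, for $F$ and $C^{|P|3^{|P|}}$ colors. Put $K=C^{|E(\Gamma)|}$.
4. Take $N$ from Theorem 2.2, for $P$, $t$ and $(K+1)^{|P|}$ colors.
5. Take the numbers $\delta_\sigma$ from Lemma 4.4.

Given a formula, apply the reduction of Lemma 4.1 with $\delta=\delta_\sigma$ once for each slot, to obtain graphs $G_\sigma$. Let $G$ be their disjoint union, and output
$$H=G^*\times\Gamma .$$
All of the above constants are independent of the formula, so this takes polynomial time. Also $\omega(H)\le\omega(\Gamma)=\omega(F)$.

*Correctness.* If the formula is satisfiable, then $G$ is 4-colorable, and Lemma 4.3 gives $\chi(H)\le5^m$.

Suppose it is unsatisfiable, and let $f$ be a $C$-coloring of the arcs of $H$. Color each arc $(x,y)$ of $G^*$ with the list
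$$g(x,y)=\Big(f\big((x,\alpha),(y,\alpha')\big)\Big)_{\alpha\alpha'\in E(\Gamma),\ \alpha<\alpha'} .$$
This is a $K$-coloring, so Lemma 4.4 provides a frame satisfying $(\star)$. We now remove the dependence on the indices, on the edge of $\Gamma$, and on time.

First, color each pair $(a,b)\in[N]^P\times[N]^P$ with the list of colors $g(x[a,p],x[b])$, $p\in P$. Use a dummy entry where $(p,a,b)$ is not admissible. Theorem 2.2 yields $t$-element sets $I_p$. For each edge $\alpha\alpha'$ of $\Gamma$ with $\alpha<\alpha'$, we obtain a $C$-coloring $\phi_{\alpha\alpha'}$ of the patterns such that
$$f\big((x[a,p],\alpha),(x[b],\alpha')\big)=\phi_{\alpha\alpha'}\big(p,\operatorname{sgn}(b-a)\big)$$
for all admissible $(p,a,b)$ with $a,b\in\prod_{p'}I_{p'}$.

Second, regard $\phi_{\alpha\alpha'}$ as the color of the edge $\alpha\alpha'$. By the choice of $\Gamma$, there are vertices $\alpha_1<\dots<\alpha_t$ inducing an ordered copy of $F$ whose edges all carry the same function $\phi$.

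Third, extend each $\tau\in\mathbb S^{\mathbb V}$ to $\hat\tau\in\mathbb S^P$ by $\hat\tau(\theta,h)=\tau(h)$. For each time $\theta$, define
$$\psi_\theta(h,\tau)=\phi\big((\theta,h),\hat\tau\big)\qquad\text{if }h\notin\operatorname{span}(\operatorname{supp}\tau),$$
and $\psi_\theta(h,\tau)=1$ otherwise. By the choice of $\Theta$, there are times $\theta_1<\dots<\theta_{t-1}$ with the same function $\psi$.

Apply Proposition 4.5 to $\psi$. Each $I_p$ has $t$ elements, so we can choose $b_1,\dots,b_t\in\prod_pI_p$ with $\operatorname{sgn}(b_j-b_i)=\hat\tau_{ij}$ for all $i<j$. Put $p_i=(\theta_i,h_i)$ and
$$x_i=x[b_i,p_i]\quad(i<t),\qquad x_t=x[b_t].$$

Let $i<j$. By (P1), the triple $(p_i,b_i,b_j)$ is admissible. If $j<t$, then $p_j>p_i$, and $b_i(p_j)\ne b_j(p_j)$ by (P2). Hence $x_i$ and $x_j$ are adjacent, and
$$g(x_i,x_j)=g\big(x[b_i,p_i],x[b_j]\big).$$
This equality is $(\star)$ for $j<t$ and is trivial for $j=t$.

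Thus $x_1,\dots,x_t$ form a clique in $G^*$, and the vertices $z_i=(x_i,\alpha_i)$ induce a copy of $F$ in $H$. For an edge $ij$ of $F$ with $i<j$, we have $f(z_i,z_j)=\psi(h_i,\tau_{ij})$. By (P3), these colors agree. So $H\Rightarrow(F)_C$. ∎

## 5 Monochromatic patterns

It remains to prove Proposition 4.5. We first treat the sign vectors alone and then add the vectors $h_i$.

### 5.1 Sign vectors

**Lemma 5.1.** *For all $t\ge3$ and $\varepsilon>0$ and every sufficiently large $C$, there is a $w\le C^\varepsilon$ such that for every $C$-coloring of $\mathbb S^w$ there are $y_1,\dots,y_t\in\mathbb R^w$ with the following properties.*

- **(S1)** *All vectors $\operatorname{sgn}(y_j-y_i)$ with $i<j$ have the same color.*
- **(S2)** *For each $l\in\{2,\dots,t-1\}$ there is a coordinate $r_l$ in which $y_l,\dots,y_t$ agree and each of $y_1,\dots,y_{l-1}$ differs from them.*

*Proof.* Fix an integer $n>(t+1)^t/\varepsilon$. Call a sequence $u^1,\dots,u^t$ of distinct words in $[s]^n$ a *monotone sunflower* if in each coordinate it is constant or strictly monotone.

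There is an $R=R(n,t)$ such that any $R$ distinct words contain a monotone sunflower. Indeed, list the words in any order, color each pair by the sign vector of the later word minus the earlier one, and apply Ramsey's theorem. So if $s^n\ge RC'$, every $C'$-coloring of $[s]^n$ has a monochromatic monotone sunflower.

*A product of sunflowers.* Define
$$C_2=C,\qquad s_l=\big\lceil(RC_l)^{1/n}\big\rceil,\qquad C_{l+1}=C_l\,s_l^{nt}.$$
We claim that every $C$-coloring of $[s_2]^n\times\dots\times[s_l]^n$ is constant on a product of monotone sunflowers. For $l=2$ this was just shown. For $l>2$, fix a word in the last factor. Induction gives sunflowers in the other factors and a color, and there are at most $C_l$ possible outcomes. Some monotone sunflower in the last factor has the same outcome for all its words. This proves the claim.

Since $s_l^n\le2^nRC_l$, we have $C_{l+1}\le(2^nR)^tC_l^{t+1}$. Hence
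$$w:=n(s_2+\dots+s_{t-1})=O\big(C^{(t+1)^t/n}\big),$$
where the implied constant depends only on $n$ and $t$. Thus $w\le C^\varepsilon$ for large $C$.

*Encoding.* Encode a word $u\in[s_l]^n$ by the sign vector
$$\big(\operatorname{sgn}(u_\nu-z)\big)_{\nu\in[n],\,z\in[s_l]} .$$
Concatenating these codes maps $[s_2]^n\times\dots\times[s_{t-1}]^n$ into $\mathbb S^w$, with one block of coordinates for each $l$. The given coloring pulls back along this map and is constant on a product of monotone sunflowers. It therefore suffices to define $y_1,\dots,y_t$ on each block $l$ so that every $\operatorname{sgn}(y_j-y_i)$ with $i<j$ encodes a word of the $l$-th sunflower, and (S2) holds for $l$.

Fix $l$, and let $u^1,\dots,u^t$ be its sunflower. Put $\xi_i=1$ for $i<l$ and $\xi_i=0$ for $i\ge l$. The slopes between the points $(i,\xi_i)$ are among the increasing numbers
$$\lambda_1=-1,\quad\lambda_2=-\tfrac12,\quad\dots,\quad\lambda_{t-1}=-\tfrac1{t-1},\quad\lambda_t=0 .$$
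For $i<j$, define $e(i,j)$ by $\xi_j-\xi_i=(j-i)\lambda_{e(i,j)}$. We make $\operatorname{sgn}(y_j-y_i)$ the code of $u^{e(i,j)}$. Consider a coordinate $(\nu,z)$.

- If $u^1_\nu=\dots=u^t_\nu$, put $y_i(\nu,z)=i\cdot\operatorname{sgn}(u^1_\nu-z)$.
- If $u^1_\nu<\dots<u^t_\nu$, choose a real $\lambda$ with $\operatorname{sgn}(\lambda_e-\lambda)=\operatorname{sgn}(u^e_\nu-z)$ for all $e$. Put $y_i(\nu,z)=\xi_i-\lambda i$.
- If $u^1_\nu>\dots>u^t_\nu$, choose a real $\lambda$ with $\operatorname{sgn}(\lambda-\lambda_e)=\operatorname{sgn}(u^e_\nu-z)$ for all $e$. Put $y_i(\nu,z)=\lambda i-\xi_i$.

In each case, $y_j(\nu,z)-y_i(\nu,z)$ has the same sign as $u_\nu^{e(i,j)}-z$, as required.

Finally, the words are distinct, so some coordinate $\nu$ is not constant. At $r_l=(\nu,u^t_\nu)$ we have $\lambda=0$. So $(y_i(r_l))_i=\pm(\xi_i)_i$, which gives (S2). ∎

### 5.2 Random subspaces

We replace each coordinate of $\mathbb S^w$ by a random subspace of $\mathbb V$. Such a subspace meets every large set that was determined independently of it. This lets us find $h_l$ inside the subspace belonging to $r_l$.

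*Proof of Proposition 4.5.* Take $w\le C^{\varepsilon/3}$ from Lemma 5.1. Put $Q=C\cdot3^{wt}$, let $d$ be the least integer with $5^{d-1}\ge16wQ^2$, and put $m=wd+3$. Then $m=O(w^2t+w\log C)$, so $m\le C^\varepsilon$ for large $C$.

Let $\psi$ be given. Choose a vector $h\in\mathbb V$ and linear maps $A_1,\dots,A_w\colon\mathbb F_5^d\to\mathbb V$ independently and uniformly at random. Put $W_r=\operatorname{im}A_r\setminus\{0\}$.

For $s\in\mathbb S^w$, define $\tau_s\in\mathbb S^{\mathbb V}$ as follows. Set $\tau_s(u)=s_r$ for the least $r$ with $s_r\ne0$ and $u\in W_r$, and set $\tau_s(u)=0$ if there is no such $r$. Note that $\tau_s$ depends only on the maps $A_r$ with $s_r\neq0$.

For a nonempty set $S$ of at most $t$ vectors in $\mathbb S^w$ and a color $c$, let
$$M(S,c)=\{u\in\mathbb V:\psi(u,\tau_s)=c\text{ for all }s\in S\}.$$
There are at most $Q$ pairs $(S,c)$. Call $M(S,c)$ *large* if it has at least $|\mathbb V|/(4Q)$ elements. We claim that the following three properties hold together with positive probability.

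1. The vector $h$ and the $wd$ columns of $A_1,\dots,A_w$ are linearly independent.
2. Every set $M(S,c)$ containing $h$ is large.
3. If $M(S,c)$ is large and all vectors in $S$ vanish at $r$, then $M(S,c)$ contains $A_rz$ for some $z$ with $z_1=1$.

Property 1 fails with probability at most $\sum_{i=0}^{wd}5^{i-m}<1/25$.

Property 2 fails with probability at most $1/4$. Indeed, $h$ is independent of the sets $M(S,c)$, and those that are not large cover at most a quarter of $\mathbb V$.

For property 3, fix $S$, $c$ and $r$, and condition on all maps except $A_r$. This determines $M(S,c)$. Any two distinct vectors $z$ with $z_1=1$ are linearly independent. So the $5^{d-1}$ vectors $A_rz$ are uniform and pairwise independent. If $M(S,c)$ is large, Chebyshev's inequality shows that they all miss it with probability at most $4Q/5^{d-1}$. Summing over the at most $Qw$ choices of $S$, $c$ and $r$ gives at most $1/4$.

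The three bounds sum to less than $1$, so we may fix an outcome with all three properties. In particular, the sets $W_r$ are pairwise disjoint.

Apply Lemma 5.1 to the coloring $s\mapsto\psi(h,\tau_s)$. We obtain $y_1,\dots,y_t$ such that all vectors $s_{ij}=\operatorname{sgn}(y_j-y_i)$ with $i<j$ have one color $c$. Define $a_i(u)=y_i(r)$ for $u\in W_r$, and $a_i(u)=0$ for all other $u$. Then $\tau_{ij}=\tau_{s_{ij}}$.

Put $h_1=h$. For $2\le l\le t-1$, let $S_l=\{s_{lj}:j>l\}$. The set $M(S_l,c)$ contains $h$, so it is large. By (S2), all vectors in $S_l$ vanish at $r_l$. Properties 3 and 1 therefore give a vector
$$h_l\in M(S_l,c)\cap W_{r_l}.$$

Now (P3) holds with color $c$. The span of $\operatorname{supp}\tau_{ij}$ is the sum of the images of those $A_r$ with $s_{ij}(r)\ne0$. By property 1, this sum does not contain $h_1$. For $i\ge2$ it does not contain $h_i$ either, since $s_{ij}(r_i)=0$. This is (P1). Finally, for $i<j<t$ we have $\tau_{ij}(h_j)=s_{ij}(r_j)\ne0$ by (S2), which is (P2). ∎

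## 6 Discussion

We have shown that both covering numbers are inapproximable for every proper hereditary class containing $\mathcal B$. Two questions remain: how large the gap can be made, and what happens for the other classes.

### 6.1 A constant in place of $k^\varepsilon$?

In Theorem 1.3, the chromatic number in the satisfiable case grows with the number of colors. We do not know whether this is necessary.

**Question 6.1.** Is there for every graph $F$ a constant $q$ such that, for all $C$, it is NP-hard to distinguish $\chi(H)\le q$ from $H\Rightarrow(F)_C$?

Proposition 4.5 cannot give this, because it fails once $C\ge5^m$. To see this, color $(h,\tau)$ by a linear functional that vanishes on $\operatorname{supp}\tau$ and equals $1$ at $h$, whenever one exists. If (P1) and (P2) hold, the colors of $(h_1,\tau_{12})$ and $(h_2,\tau_{23})$ take different values at $h_2$.

### 6.2 Classes that miss a bipartite graph

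The assumption $\mathcal B\subseteq\mathcal G$ cannot simply be dropped, as the class of forests shows. For classes closed under taking subgraphs, Theorem 1.1 covers every proper class that contains all graphs $K_{s,s}$. For the remaining classes, our reduction gives no small cover in the satisfiable case.

**Question 6.2.** Let $F$ be a bipartite graph that contains a cycle, and let $\mathcal G$ be the class of graphs without a subgraph isomorphic to $F$. Are $\mathrm c_{\mathrm g}^{\mathcal G}$ and $\mathrm c_\ell^{\mathcal G}$ NP-hard to approximate within every constant factor?
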